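\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{$\cZ$-Structures for One-Relator Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finitely generated one-relator group admits a $\cZ$-structure.
\end{abstract}

\maketitle

\section*{Introduction}

Bestvina \cite{Be} asked whether every group with a finite classifying space has a $\cZ$-structure. We answer his question for one-relator groups.

\begin{thm}\label{main}
Every finitely generated one-relator group $G$ admits a $\cZ$-structure. If $G$ is torsion-free, it can be obtained by compactifying the Cayley complex.
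\end{thm}

\begin{rem}
C\'ardenas, Lasheras and Quintero \cite{CLQ} proved that torsion-free one-relator groups have weak $\cZ$-structures, in which the nullity condition below is dropped. Full $\cZ$-structures were known for hyperbolic groups \cite{BM}, CAT(0) groups \cite{Be}, Baumslag-Solitar groups \cite{GMT} and semidirect products $F_n\rtimes\mathbb Z$ \cite{GHP}. They can also be combined under hypotheses of relative hyperbolicity \cite{Da} or acylindricity \cite{Ma}; see \cite{KM} for the relative hyperbolicity of one-relator groups. In several of these cases the action extends to the boundary. We do not claim this for our structures.
\end{rem}

A closed subset $Z$ of a space $\overline X$ is a \emph{$\cZ$-set} if some homotopy starting at the identity moves $\overline X$ off $Z$ at all positive times. A \emph{$\cZ$-structure} on $G$ is a compact absolute retract $\overline X$ with a $\cZ$-set $Z$ and a proper cocompact action of $G$ on $X=\overline X-Z$. It must satisfy the \emph{nullity condition}: for compact $C\subset X$, the diameters in $\overline X$ of the translates $gC$ tend to zero. As in \cite{Dr}, the action need not be free.

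The main construction can be seen in the quadrant $x,y\ge 0$. Take a slowly growing function $u$, and contract the quadrant along the curves $u(x)-u(y)=\mathrm{const}$. If we give each curve an endpoint at infinity, then distant unit squares become small. If $u(2^t)-u(t)\to0$, so do rectangles of width $2^y$ at height $y$, which are the cells of a sheet of $BS(1,2)$. In the Baumslag-Gersten group, the vertical lines of one sheet are horizontal lines of further sheets, and this repeats indefinitely. So the contraction must not expand distances measured by $u$, apart from summable errors.

For the purpose of induction we prove a relative statement, Proposition \ref{key}, about retractions of the Cayley complex onto Magnus trees. The induction runs along the Magnus-Moldavanskii hierarchy, in a topological form close to that of Linton \cite{Li}. The idea of obtaining nullity by compressing a coordinate comes from Guilbault, Moran and Tirel \cite{GMT}; see also \cite{GMS} and \cite{GHP}. The compactification is an inverse limit of the kind used by Chapman and Siebenmann \cite{CS}.

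\section{Magnus Trees and Results on $\cZ$-Structures}

The following known facts will be used.

\begin{prop}\label{known}
(1) Let $P$ be a $2$-complex with one $2$-cell, attached along a cyclically reduced edge loop. A connected subgraph missing an edge of this loop is $\pi_1$-injective in $P$.\\
(2) One-relator groups with torsion are hyperbolic, and hyperbolic groups have $\cZ$-structures.\\
(3) If $Z$ is a $\cZ$-set in a compact metric space $\overline X$ and $\overline X-Z$ is an absolute retract, then so is $\overline X$.\\
(4) Let $f:(X,Z)\to(X',Z')$ and $g:(X',Z')\to(X,Z)$ be maps preserving complements. Suppose $gf$ is homotopic to the identity by a homotopy which fixes $Z$ and keeps $X-Z$ in itself. If $Z'$ is a $\cZ$-set, then so is $Z$.
\end{prop}

Statement (1) is the Freiheitssatz, see \cite[Section 2]{Li}. For (2) see \cite{Ne} and \cite{BM}. Statements (3) and (4) are in \cite[Section 3]{GM}.

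Let $P$ be as in (1), finite but possibly disconnected, with simplicial $1$-skeleton. Suppose the attaching loop has length $\ell$ and is not a proper power. Call the edges of this loop \emph{letters}. If the closed $2$-cell has $H^1=0$, then its graph is a circle and the loop is embedded. Otherwise take a $\mathbb Z$-cover of $P$ which is nontrivial over the closed $2$-cell. In it choose a finite subcomplex $P'$ with one $2$-cell, such that the lifts in $P'$ of each cell of $P$ form a nonempty interval, and the highest and lowest lifts of each letter are letters of $P'$. The closed $2$-cell of $P'$ has more cells than that of $P$, and at most $2\ell+1$. So repeating this step gives a finite sequence $P=P_N,\dots,P_0$ in which the loop of $P_0$ is embedded.

A \emph{space of level $k$} is the universal cover $Y$ of a component of $P_k$. A \emph{Magnus tree} in $Y$ is a connected subgraph whose image in $P_k$ omits a letter. It is a tree by (1).

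\begin{lem}\label{tree}
A space $Y$ of level $k>0$ is a union of spaces $Y_v$ of level $k-1$, indexed by the vertices of a tree $T$ and permuted by the deck group, with the following properties.\\
(1) For some constant $K$, the vertices $v$ for which $Y_v$ contains a given point form a path with at most $K$ vertices.\\
(2) If $v,v'$ are adjacent, then $E=Y_v\cap Y_{v'}$ is a Magnus tree in $Y_v$. If a subgraph of $Y_v$ omits a letter of $P_k$, then its union with $E$ omits a letter of $P_{k-1}$.
\end{lem}

\begin{proof}
Each cell of the $\mathbb Z$-cover lies in an interval of translates of $P'$. So the cover is homotopy equivalent to the graph of spaces formed from the components of these translates and of their consecutive intersections. The intersection of $P'$ with a neighbouring translate omits the lowest lift of every letter, or the highest lift of every letter. Hence the edge groups inject, and we let $T$ be the Bass-Serre tree. The same observation gives (2).
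\end{proof}

By a path we mean a subarc of a reduced edge path. It is \emph{locally Magnus} if, in the smallest edge path containing it, every subpath of at most $\ell$ edges omits a letter. Two locally Magnus paths which overlap in length at least $\ell$ combine to a locally Magnus path. We will often use the following consequence of Lemma \ref{tree}(2): if $Q\subset Y_v$ is locally Magnus in $Y$, then any reduced extension of $Q$ by a path in $E$ is locally Magnus in $Y_v$.

\begin{lem}\label{local}
A locally Magnus path is embedded, and it meets each $Y_v$ in a connected set. In particular, a Magnus tree meets each $Y_v$ in a connected set.
\end{lem}

\begin{proof}
We may consider edge paths. At level $0$, a reduced closed path contains the boundary of a $2$-cell, so it is not locally Magnus. At level $k$, suppose $Q$ has both ends in $Y_v$ but leaves $Y_v$. Take an excursion of $Q$ as far as possible from $v$ in $T$. It lies in some $Y_{v'}$ and has both ends in the tree $E$ leading back towards $v$. Closing it up in $E$ gives a closed locally Magnus path in $Y_{v'}$, contrary to induction. So $Q\subset Y_v$. In particular a closed locally Magnus path would lie in some $Y_v$, which is again impossible.
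\end{proof}

Edges have length $1$, and $d$ denotes the path metric of the graph or tree under discussion. The projection to a subtree $C$ is $\pi_C$. In a rooted tree, $|x|$ is the distance to the root, and an arc is \emph{radial} if it lies on a ray from the root.

A \emph{control function} is an increasing function $\Phi(t)\ge t+1$ depending only on the complexes $P_k$. Constants, such as $C$, also depend only on these complexes. We write $a\preceq b$ if $a\le\Phi(b)$ for a control function $\Phi$. The deck group acts cocompactly, and finitely many maximal Magnus trees pass through each vertex. Hence the distance between two points in a Magnus tree or in $Y_v$ is $\preceq$ their distance in $Y$.

A \emph{gauge} is a concave $1$-Lipschitz homeomorphism of $[0,\infty)$. A gauge is \emph{slower} than $w$ if it is $g\circ w$ for a gauge $g$. Given $w$ and $\Phi$, there is a slower $w'$ with $w'(\Phi(t))-w'(t)\to0$. To see this, take $s_0=0$ and $s_{n+1}\ge\Phi(s_n)$ with $w(s_{n+1})-w(s_n)$ increasing and at least $1$, and let $g$ increase linearly by $1/(n+1)$ on $[w(s_n),w(s_{n+1})]$.

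Finitely many control functions will occur at each level, and none depends on the gauge. We choose the gauge of that level in this way for the largest of them. For every slower $u$, the relation $a\preceq b$ then implies $u(a)\le u(b)+\omega(b)$. Here and below, $\omega$ stands for a function decreasing to $0$ and independent of $u$. By concavity,
\begin{equation}\label{comp}
\begin{gathered}
u(h+s)-u(h)\le u(h'+s')-u(h')+\omega(\min(h,h'))\\
\text{if } h'\preceq h \text{ and } s\preceq h'+s'.
\end{gathered}
\end{equation}

Given $u$ and $\lambda\ge1$, let $d_\lambda$ be the path metric on a rooted tree in which a radial arc from $x$ out to $x'$ has length $u(\lambda+|x'|)-u(\lambda+|x|)$. For $\lambda\le\lambda'$, such an arc satisfies
\begin{equation}\label{change}
0\le d_\lambda(x,x')-d_{\lambda'}(x,x')\le u(\lambda'+|x|)-u(\lambda+|x|).
\end{equation}
A map is \emph{$\eps$-short} if it takes points at distance $s$ to points at distance at most $(1+\eps)s+\eps$. A real function on a locally finite tree is \emph{end-continuous} if it extends continuously to the end compactification. Such a function is uniformly continuous for every $d_\lambda$.

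\section{Proof of the main theorem}

Let $A$ be a Magnus tree in a space $Y$ of level $k$. A \emph{model} of $(Y,A)$ is a locally compact separable metrizable space $\wh Y$, containing $A$ as a closed subset, with the following data.

(a) Each $y\in\wh Y$ has a \emph{flow line} $\alpha_y$. This is an arc, possibly degenerate, from $y$ to a point $r(y)\in A$, and it meets $A$ only there. Both $r(y)$ and the compact set $\alpha_y$ depend continuously on $y$. If $y'\in\alpha_y$, then $\alpha_{y'}\subset\alpha_y$.

(b) There are maps $\iota:Y\to\wh Y$ and $p:\wh Y\to Y$, and a homotopy from the identity to $p\iota$, all fixing $A$.

(c) Each closed cell $\sigma$ of $Y$ has a compact connected set $\wh\sigma\supset\iota(\sigma)$. These sets increase with $\sigma$ and form a locally finite cover of $\wh Y$. Each pair $\{y,\iota p(y)\}$, and the $\iota$-image of each track of the homotopy in (b), lies in a connected union of at most $C$ of them.

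We say that $y$ \emph{lies over} $x$ if $y\in\wh\sigma$ for the smallest closed cell $\sigma$ containing $x$. A continuous function $F:\wh Y\to\mathbb R$ is \emph{tame} if $F|A$ is end-continuous and, for some compact set, $F$ is constant on every segment of a flow line missing that set. Tame functions form a separable space in the supremum norm.

Flow lines can be parametrized by Whitney's method. Take a proper function $\phi_0\ge0$ on $\wh Y$ and functions $\phi_i:\wh Y\to[0,1]$ separating points from closed sets. Put $\nu(y)=\sum 2^{-i}\max_{\alpha_y}\phi_i$. Then $\nu$ is continuous, proper and strictly decreasing along flow lines. So the point of $\alpha_y$ with a prescribed value of $\nu$ depends continuously on $y$ and on that value.

\begin{prop}\label{key}
For each $k$ there are a constant $L\ge\ell$, a control function $\Psi$, a function $e(\lambda)$ decreasing to $0$, and a gauge $w$ with the following property. Let $A$ be a Magnus tree in a space $Y$ of level $k$, rooted at a vertex $o$. Let $\lambda$ be a positive integer and let $u$ be slower than $w$. Then there are a model of $(Y,A)$ and a root vertex $o_B$ in every Magnus tree $B$ such that:

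(1) If $o\in B$ then $o_B=o$. Always $d(o,o_B)\le\Psi(d(o,B))$. If $B'\subset B$, then $o_{B'}$ is within $L$ of $\pi_{B'}(o_B)$.

(2) If $y\in\wh\sigma$, then $|r(y)|\le\Psi(d(o,\sigma))$.

(3) Suppose a locally Magnus path begins with an arc $\gamma\subset A$ and ends at $x$. If $y$ lies over $x$, then $\pi_\gamma(r(y))$ is within $L$ of the terminal point of $\gamma$.

(4) For the metrics $d_\lambda$, each $r(\wh\sigma)$ has diameter at most $e(\lambda)$, and each $r\iota:B\to A$ is $e(\lambda)$-short. For every $R$ there is a compact set outside which every arc of length at most $R$ in a Magnus tree has $r\iota$-image of diameter at most $e(\lambda)$.

(5) If $F$ is tame, then $\diam F(\wh\sigma)\to0$ as $\sigma\to\infty$. The functions $F\iota|B$ are end-continuous, and they are uniformly equicontinuous for the metrics $d_\lambda$.
\end{prop}

\begin{cor}\label{cor}
The Cayley complex $X$ of a torsion-free one-relator group can be compactified to a $\cZ$-structure.
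\end{cor}

\begin{proof}
We may assume that the relator is nontrivial and cyclically reduced. After subdividing edges, $X$ is a space of some level. Apply the proposition with $A=\{o\}$, and normalize $\nu(o)=0$. Let $H_t(y)$ be the point of $\alpha_y$ at which $\nu=\min(t,\nu(y))$. Let $\Omega$ be the inverse limit of the compact sets $\{\nu\le n\}$ under the retractions $H_n$. It contains $\wh X$ as a dense open set. The maps $H_t$ extend to $\Omega$ and converge to the identity, so $Z=\Omega-\wh X$ is a $\cZ$-set. Every continuous real function of $H_n$ is tame. By (5), the diameters of the sets $\wh\sigma$ in $\Omega$ tend to zero.

Let $\overline X$ be the closure of the graph of $\iota$ in $(X\cup\{\infty\})\times\Omega$. Then $\overline X=X\cup Z$, and the diameters of the cells of $X$ tend to zero. This is the nullity condition. By (c), the maps $\iota$ and $p$ and the homotopy in (b) extend by the identity on $Z$. Also $X$ is an absolute retract, being a locally finite complex dominated by the contractible space $\wh X$. Now apply Proposition \ref{known}(4) and (3). Since $\overline X$ has maps to $X$ arbitrarily close to the identity, its dimension is at most $2$, so it is finite dimensional as required in \cite{Be}.
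\end{proof}

It remains to prove Proposition \ref{key}. Suppose first that $k=0$. Call the closed $2$-cells, and the edges lying in no $2$-cell, \emph{blocks}. They meet only in cut vertices. Take $\wh Y=Y$ and $\wh\sigma=\sigma$. Flow each block meeting $A$ onto its intersection with $A$, which is an arc or a point. Flow every other block onto its vertex nearest to $A$. Let $o_B$ be a vertex of $B$ nearest to $o$.

An embedded path never returns to a block it has left, and (1)--(3) follow. Along a ray of $B$, the point $r(x)$ stays in the block of $x$ while that block meets $A$, and is constant afterwards. So \eqref{comp} shows that $r|B$ is $\omega(\lambda)$-short. Cells have bounded images, and a distant arc of bounded length is sent to a point or to a distant bounded set. This proves (4). A tame function has small oscillation on each component of the complement of a large ball, which gives (5).

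Now let $k>0$. From here on $L,\Psi,e,w$ are those of level $k-1$. Put
$$L_1=(4K+2)L,\qquad C_0=\Psi(L_1)+L,\qquad C_1=(2K+1)C_0.$$
Choose integers $t_n$ with $t_{n+1}\ge2t_n$, growing so fast that
$$e(t_n)\le4^{-n},\qquad w(2t_n)-w(t_n)\le4^{-n},\qquad t_n\ge\Phi^{2n+c}(c).$$
Here the exponent denotes iteration. The control function $\Phi$ and the constant $c$ come from the proofs of Lemmas \ref{proj} and \ref{align}, and do not depend on the $t_n$. We also require that the piecewise linear function $g$ with $g(0)=0$ and $g(w(t_n))=n+1$ be a gauge.

Let the gauge $w_k$ of level $k$ be slower than $g\circ w$, and count $n\mapsto t_n$ among the control functions. For $u$ slower than $w_k$, the numbers
$$\delta_n=u(t_n)-u(t_{n-1})$$
are nonincreasing and tend to $0$. Put $\mu=2+(w_k(t_{\lambda+1})-w_k(t_\lambda))^{-1/2}$.

The letter $\eps$ will denote any quantity bounded by a function of $\lambda$ which tends to $0$ and is independent of $Y,A,o,u$. Examples are $C2^{-\lambda}$, $\omega(\lambda)$, $1/(\mu-1)$, and $\mu\delta_n$ for $n>\lambda$.

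Root $T$ at a vertex $v_0$ with $o\in Y_{v_0}$. The \emph{first vertex} of a connected subset of $Y$ is the vertex nearest to $v_0$ whose space meets it. Let $v^-$ be the parent of $v$, and put
$$E_v=Y_v\cap Y_{v^-},\qquad A_v=E_v\cup(A\cap Y_v),$$
with $E_{v_0}=\emptyset$. By Lemmas \ref{tree} and \ref{local}, $A_v$ is a Magnus tree in $Y_v$. Call $v$ an \emph{$A$-vertex} if $A$ meets $Y_v$. We write $v\to\infty$ when $v$ leaves every finite subset of $T$.

Working outwards from $v_0$, we choose a root $o_v\in A_v$ and an integer $n(v)$. We then take the model $\wh Y_v$ of $(Y_v,A_v)$ with parameter $\lambda_v=t_{n(v)}$. Its maps are $r_v,\iota_v,p_v$, and we put
$$g_v=r_{v^-}\iota_{v^-}:E_v\to A_{v^-}.$$
For an $A$-vertex let $o_v=\pi_{A\cap Y_v}(o)$. Otherwise let $o_v$ be the root of $E_v$ in $Y_{v^-}$. In the first case $o_v$ is within $L$ of that root, by (1) for the Magnus tree $(A\cap Y_{v^-})\cup E_v$. With root $o_v$, write $d_v$ for the metric with parameter $t_{n(v)}$, and $d'_v$ for the metric with parameter $t_{n(v)-1}$.

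Put $n(v_0)=\lambda$. Let $\beta_v$ be the ball of radius $\lambda_v$ about $o_v$ in $E_v$. As $v$ runs over the children of a fixed vertex, we require:

(i) $n(v)>n(v^-)$ and $n(v)\to\infty$.

(ii) $\diam F\iota_{v^-}(\beta_v)\to0$ for every tame $F$ on $\wh Y_{v^-}$. If $n(v)>n(v^-)+1$, then $g_v(\beta_v)$ has $d_{v^-}$-diameter at most $4^{-n(v^-)}$.

(iii) For an $A$-vertex, $n(v)\le n(v^-)+1+d(o_{v^-},o_v)$. If $d(o_{v^-},o_v)\le C_1$, then $n(v)=n(v^-)+1$.

Such a choice exists. The points $o_v$ tend to infinity in $Y_{v^-}$, so by (4), (5) and separability it is enough to let $n(v)$ grow sufficiently slowly. Note that $n(v)\to\infty$ as $v\to\infty$ in $T$.

Outside $\beta_v$, the metric $d'_v$ differs by at most $C4^{-n(v)}$ from the metric which $E_v$ carries as a Magnus tree of $Y_{v^-}$. So (ii) and (5) have the following consequence.

\begin{itemize}
\item[$(*)$] Let $F$ be tame on $\wh Y_{v^-}$ and let $\eta>0$. There is $s>0$ such that, for all but finitely many children $v$, subsets of $E_v$ of $d'_v$-diameter at most $s$ have $F\iota_{v^-}$-image of diameter at most $\eta$.
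\end{itemize}

Next we slide each $E_v$ towards its root. Let $\kappa_v=\mu\delta_{n(v)}$ for an $A$-vertex, and $\kappa_v=\delta_{n(v)}$ otherwise. Take a nonincreasing compactly supported function $\chi$ equal to $1$ on $[0,\mu u(\lambda_v)]$, such that $\kappa_v\chi$ is $4^{-n(v)}$-Lipschitz. Let $s^\circ_v$ move $x$ towards $o_v$ by the $d'_v$-distance $\kappa_v\chi(d'_v(o_v,x))$, stopping at $o_v$. The \emph{core} of $E_v$ is $A\cap E_v$ for an $A$-vertex, and $\{o_v\}$ otherwise. Let $s_v$ be the same motion, stopped at the core.

The map $s_v^\circ$ sends the ball of radius $t_{n(v)}-t_{n(v)-1}$ to $o_v$. Hence \eqref{change}, (ii) and (4) give
\begin{equation}\label{step}
\begin{aligned}
&s^\circ_v:(E_v,d_v)\to(E_v,d'_v) &&\text{is $C4^{-n(v)}$-short,}\\
&g_v:(E_v,d'_v)\to(A_{v^-},d_{v^-})&&\text{is $C4^{-n(v^-)}$-short.}
\end{aligned}
\end{equation}

These errors are summable, but a small error made far out in $T$ could be magnified by the later maps. To prevent this we replace some of the maps $g_vs_v$ by nearby maps $G_v$.

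Let $A^v$ be the part of $A$ lying in the spaces of $v$ and its descendants, and put $S_v=E_v\cup A^v$. Let $\bar d_v$ be the pseudometric on $S_v$ obtained from $d_v$ by collapsing $A^v$. For a function $f$ on $S_v$, put
$$m_v(f,s)=\sup\{|f(x)-f(x')|:\bar d_v(x,x')\le s\}.$$
Maps $E_v\to A_{v^-}$ fixing $A\cap E_v$ are extended to maps $S_v\to S_{v^-}$ fixing $A^v$. For each $v$, fix a dense sequence of end-continuous functions on $S_v$. The \emph{test functions} at $v$ are the first $n(v)$ functions of $v$ and of each ancestor, pulled back to $S_v$ by the maps $G$ already chosen. They are end-continuous by (5), since $G_v$ will equal $g_v$ outside a compact set.

By $(*)$, all but finitely many children $v$ of a given vertex satisfy
\begin{equation}\label{plain}
m_v(fg_vs_v,2^{-n(v)/2})\le2^{-n(v^-)}\quad\text{for all test functions $f$ at $v^-$.}
\end{equation}
For these put $G_v=g_vs_v$. We \emph{straighten} the others, as follows. Put $a=2^{-n(v^-)}$. On a ray leaving the core, let $x_i$ be the point at $d_v$-distance $ia$ from the core, with $x_{-1}=x_0$. Let $\psi$ map $[x_i,x_{i+1}]$ at constant speed onto the geodesic from $g_vs_v(x_{i-1})$ to $g_vs_v(x_i)$, and let $\psi=g_v$ on the core. By \eqref{step}, $\psi$ is $(1+Ca)$-Lipschitz on these rays.

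Let $G_v$ equal $\psi$ on a large ball about $o_v$ and equal $g_vs_v$ outside a larger ball. In between, interpolate along geodesics. Then $G_v(x)=g_vs_v(x')$ for some $x'$ between $x$ and the core with $d_v(x,x')\le2a$. Let $\psi_v$ be the projection to the union of the first ball and the core, followed by $\psi$. Since $fg_vs_v$ is end-continuous, we can take this ball so large that
\begin{equation}\label{straight}
|fG_v-f\psi_v|\le2^{-n(v^-)}\quad\text{for all test functions $f$ at $v^-$.}
\end{equation}
In both cases $G_v$ is within $C2^{-n(v^-)}$ of $g_vs_v$. It is therefore $C2^{-n(v^-)}$-short from $\bar d_v$ to $\bar d_{v^-}$.

There is a compactly supported homotopy $\Gamma_v$, fixing $A\cap E_v$, from $\iota_{v^-}|E_v$ to a map $f_v:E_v\to\wh Y_{v^-}$ with $r_{v^-}f_v=G_v$. First perform the slide $s_v$. If $v$ is straightened, next push the image of the larger ball along flow lines into $A_{v^-}$, tapering off outside this ball, and then move along geodesics to $G_v$. The $r_{v^-}$-image of the track of $x$ consists of points $g_v(x')$ with $x'$ between $x$ and the core.

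Let $\wh Y$ be the union of the $\wh Y_v$, glued along their copies of subsets of $A$, and of the mapping cylinders of the $f_v$. The top of each cylinder is $E_v\subset\wh Y_v$, and the lines over $A\cap E_v$ are collapsed. Flow lines alternate between flow lines in the $\wh Y_v$ and cylinder lines. Let $\wh\sigma$ be the union, over the faces $\tau$ of $\sigma$ and over all $v$, of the sets $\wh\tau\subset\wh Y_v$ for $\tau\subset Y_v$, and of the cylinders and $\Gamma_v$-tracks of $\tau$ for $\tau\subset E_v$. This family is locally finite, since each vertex has finitely many straightened children.

The data in (b) are the usual ones for adjunction spaces with homotopic attaching maps. The map $p$ equals $p_v$ on $\wh Y_v$. It sends the cylinder line of $x$ to the track from $x$ to $p_{v^-}\iota_{v^-}(x)$, followed by the $p_{v^-}$-image of the $\Gamma_v$-track. On $E_v$ we have homotopies $\iota\simeq\iota_{v^-}\simeq f_v\simeq\iota_v$. Extending them cell by cell, relative to $A$, defines $\iota$ on $Y_v$ together with a homotopy $\iota\simeq\iota_v$ carrying $\sigma$ into $\wh\sigma$. The homotopies $\mathrm{id}\simeq p_v\iota_v\simeq p\iota$ agree on $E_v$ up to cancellation of paths, and are matched cell by cell in the same way. A cell meets boundedly many $Y_v$, so (c) holds.

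Finally, if $v$ is the first vertex of a Magnus tree $B$, let $o_B$ be the root of $B\cap Y_v$ in $Y_v$.

Along a geodesic $v_0,v_1,\dots$ in $T$, we replace the subscript $v_l$ by $l$. The \emph{orbit} of $y_j\in A_j$ is given by $y_{l-1}=G_l(y_l)$. It ends when it first reaches a point $y_i\in A$, and we say it is \emph{absorbed at stage $i$}. Then $y_i=r(y_j)$. At each step $y_{l-1}=g_l(y_l')$, where $y_l'$ lies between $s_l(y_l)$ and the core. If we only require the first point $y_j'$ to lie between $y_j$ and the core, we call the sequence a \emph{descent}. For every $y\in\wh\sigma$, the point $r(y)$ is the end of a descent starting in $r_j(\wh\tau)$, for some face $\tau\subset Y_j$ of $\sigma$.

At an $A$-vertex put $z_l=\pi_A(y_l)$, where the projection is taken in $A_l$. By (3) for the Magnus tree $(A\cap Y_{l-1})\cup E_l$,
\begin{equation}\label{zstep}
d(z_l,z_{l-1})\le L.
\end{equation}
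Similarly, if $v_{l+1}$ is an $A$-vertex, $x\in E_l$ and $x'\in E_{l+1}$ are vertices, and $d(x,x')$ is measured in $Y_l$, then
\begin{equation}\label{zlip}
d(\pi_Ax,\pi_Ax')\le\Psi(d(x,x'))+L.
\end{equation}
This follows from (2) and (3) for a model of $(Y_l,A_l)$ rooted at $x$, with $\gamma=[\pi_Ax,\pi_Ax']$. Lastly, $Y_i$ and $Y_l$ are disjoint when $l\ge i+K$. In that case
\begin{equation}\label{through}
\text{every arc in $A$ from $A\cap Y_i$ to $A\cap Y_l$ enters $Y_l$ at $o_l$.}
\end{equation}

\begin{lem}\label{roots}
Statements (1) and (2) hold at level $k$.
\end{lem}

\begin{proof}
The first assertion of (1) is clear. Let $B'\subset B$, and let $v$ be the first vertex of $B'$. If it is also the first vertex of $B$, use induction. Otherwise $B'$ misses $E_v$, and $\pi_{B'}(o_B)$ is the projection of $o_v$ to $B'\cap Y_v$ in the Magnus tree $(B\cap Y_v)\cup E_v$. Again induction applies.

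If $Y_j$ meets the ball of radius $D$ about $o$, then $j\le K(D+1)$ and $E_1,\dots,E_j$ all meet this ball. So $d(o,o_l)\preceq D$ for $l\le j$, by repeated use of (1). Along a descent, $|y_{l-1}|\le\Psi(d(o_{l-1},o_l)+|y_l|)$. This proves (2).

Let $v_j$ be the first vertex of $B$, and let $x\in B$ be at distance $D=d(o,B)$ from $o$. The arc in $B$ from $x$ to $Y_j$ is determined by $x$, $Y_j$ and a maximal Magnus tree containing $B$. Up to the deck group there are finitely many such configurations. So $d(o,B\cap Y_j)\preceq D$, and hence $d(o,o_B)\preceq D$.
\end{proof}

\begin{lem}\label{proj}
Statement (3) holds at level $k$.
\end{lem}

\begin{proof}
Suppose it fails for a large constant $L'$. Then there is a locally Magnus path $Q$ from $r(y)$ to $x$ which begins with an arc $\gamma\subset A$ of length $L'$. Let $y_j,\dots,y_i=r(y)$ be a descent for $y$. After moving $x$ within its edge, $y_j$ is the image under $r_j$ of a point over $x$. For $i<l\le j$, the path $Q$ meets $E_l$ in an interval $[b_l,c_l]$. Put $c_{j+1}=x$.

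Suppose a subarc $\gamma'$ of $Q$ lies in $A_l$, and that its interior misses $E_{l+1}$ or $l=j$. Then $\pi_{\gamma'}(y_l)$ is within $L$ of the terminal point of $\gamma'$. Indeed, for $l<j$ we follow $Q$ from $\gamma'$ to $b_{l+1}$, continue in $E_{l+1}$ to $y'_{l+1}$, and apply (3) in $Y_l$. For $l=j$ we follow $Q$ to $x$.

Assume first that $\gamma$ misses $E_{i+2K+1}$, or that $j\le i+2K$. Choose $\gamma'\subset\gamma$ of length $L'/(4K+1)$ with no $b_l$ or $c_l$ in its interior. Take the largest $l$ with $\gamma'\subset Y_l$. The previous paragraph gives $d(z_i,z_l)\ge L'/(4K+1)-L$, whereas \eqref{zstep} gives $d(z_i,z_l)\le2KL$. This is impossible for large $L'$.

So $\gamma$ meets $E_{i+2K+1}$. Put $a=i+K+1$. By \eqref{zstep} and \eqref{through}, $b_a=o_a$ and $d(o_a,c_a)\le(2K+1)L$. We will show that $y_a'=o_a$. Then $y_{a-1}\in A$, which contradicts $a-1>i$.

Let $m\ge a$ be the least index with $d(c_m,c_{m+1})>K(K+1)L$, or let $m=j$ if there is none. For suitable $\Phi$ and $c$, statement (1) gives
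$$d(o_l,c_l)\le\Phi^{l-a}(c)\quad(a\le l\le m),$$
and the same bound for $d(o_{l-1},o_l)$ when $a<l\le m$. We claim that $|y_m|\le\Phi^{m-a+2K}(c)$. If no such long arc exists, this follows from (2).

Otherwise, within distance $K(K+1)L$ after $c_m$, choose a subarc $\gamma'$ of length $(K+1)L$ with no $b_l$ in its interior. Let $m'<m+K$ be the largest index with $\gamma'\subset Y_{m'}$. For $m<l\le m'$ we have $\gamma'\subset E_l$, and (1) controls the distance from $o_l$ to $\gamma'$. If $m'>m$, then $y_{m'}$ projects to within $L$ of the terminal point of $\gamma'$.

Follow the descent from $m'$ to $m$. If the move from $y_l$ to $y_l'$ ever changes the projection to $\gamma'$, then $y_l'$ lies in the convex hull of $\gamma'$ and $o_l$. The claim then follows from at most $K$ applications of (2). If it never does, then by (3) each step moves the projection back by at most $L$. At the last step we get a path in $Y_m$ which follows $Q$ from $c_m$ for length at least $L$, and then continues in $E_{m+1}$ to $y'_{m+1}$. We get such a path directly when $m'=m$; if $m=j$, it follows $Q$ to $x$. Preceded by the arc $[y_m,c_m]\subset E_m$, it is still locally Magnus in $Y_m$. So $d(y_m,c_m)\le L$ by (3), and the claim follows again.

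The slide $s_l^\circ$ collapses the ball of radius $t_l$, because $n(v_l)>l$. Downward induction using (2) now gives $|y_l|\le\Phi^{l-a+2K+2}(c)\le t_l$ for $a\le l\le m$, where we take $c\ge 2K+2$. Since $a<j$, the point $y_a'$ lies in the core. It is $o_a$ unless the descent is absorbed earlier on the way to $o_a$, and in either case $y_{a-1}\in A$.
\end{proof}

We turn to the metric estimates. Put $\Delta(i,j)=\sum_{i<l\le j}\delta_{n(v_l)}$. A \emph{trail} is a sequence $z_j,\dots,z_i$ with $z_l\in A\cap Y_l$ and $d(z_l,z_{l-1})\le C_0$. By \eqref{zstep}, the projections of an orbit form a trail.

\begin{lem}\label{trail}
Suppose two trails start at the same point at stage $j$, and end at $z_i$ and $z'_{i'}$ with $i\le i'$. Then $d_\lambda(z_i,z'_{i'})\le\Delta(i,i')+\eps$.
\end{lem}

\begin{proof}
An arc of bounded length has $d_\lambda$-length at most $\eps$. By \eqref{through}, $d(z_l,o_l)\le KC_0$ for $l\ge i+K$, and likewise for the second trail. So $z_{i'}$ and $z'_{i'}$ are a bounded distance apart, being near $o_{i'+K}$ or near the starting point. We may therefore assume $i'>a=i+K$, and estimate $d_\lambda(o_a,o_{i'})$.

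Between $a$ and $i'$, consecutive roots are at most $C_1$ apart. By (iii), $\Delta(a,i')=u(t_{n+i'-a})-u(t_n)$, where $n=n(v_a)$. Also $t_n\preceq\lambda+|o_a|$ by (iii), and $d(o_a,o_{i'})\le C_1(i'-a)$. Now apply \eqref{comp}.
\end{proof}

\begin{lem}\label{pair}
Let $y,y'\in A_j$ be absorbed at stages $i\ge i'$. Then both $d_\lambda(r(y),r(y'))$ and $(\mu-1)\Delta(i',i)$ are at most $(1+\eps)d_j(y,y')+\eps$.
\end{lem}

\begin{proof}
First consider a single orbit $y_j,\dots,y_i$, where $v_j$ is an $A$-vertex. Put $\theta_l=d_l(y_l,z_l)$. We claim that
\begin{equation}\label{absorb}
(\mu-1)\Delta(i,j)\le(1+\eps)\theta_j+\eps.
\end{equation}
Suppose $l>i+K$ and $\chi=1$ at $y_l$. Passing from $d_l$ to $d_l'$ increases $\theta_l$ by at most $\delta_{n(v_l)}$, and the slide decreases it by $\mu\delta_{n(v_l)}$. Since $g_l$ fixes $z_l$,
$$\theta_{l-1}\le(1+\eta_l)\bigl(\theta_l-(\mu-1)\delta_{n(v_l)}\bigr)+\eta_l,\qquad\eta_l=C2^{-n(v_{l-1})}.$$
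Let $a$ be the largest index in $[i+K,j]$ with $\chi\ne1$ at $y_a$, or let $a=\min(j,i+K)$ if there is none. Summing gives $(\mu-1)\Delta(a,j)+\theta_a\le(1+\eps)\theta_j+\eps$. If $a\le i+K$, then $(\mu-1)\Delta(i,a)\le\eps$. Otherwise $z_a$ is within $KL$ of $o_a$, and the definition of $\chi$ gives
$$\theta_a+\eps\ge(\mu-1)u(\lambda_a)\ge(\mu-1)\Delta(i,a).$$
This proves \eqref{absorb}.

Now follow both orbits to stage $i$, writing $y_i$ and $\tilde y_i$ for the points reached. We have $s_l=s_l^\circ$ on both orbits except possibly at the last step, where the difference is at most $\kappa_l\le\eps$. So $d_i(y_i,\tilde y_i)\le(1+\eps)d_j(y,y')+\eps$ by \eqref{step}. This distance equals $d_i(y_i,\tilde z)+d_i(\tilde z,\tilde y_i)$, where $\tilde z=\pi_A\tilde y_i$. By \eqref{absorb} and Lemma \ref{trail}, the second term controls both $(\mu-1)\Delta(i',i)$ and $d_\lambda(\tilde z,r(y'))$. For the first term, $d_\lambda\le d_i+\eps$ on $A\cap Y_i$, by \eqref{change} and because $\lambda_i\preceq\lambda+|o_i|$.
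\end{proof}

\begin{lem}\label{equi}
If $F$ is tame on $\wh Y$, then each $F|\wh Y_v$ is tame, and the functions $F|A_v$ are uniformly equicontinuous for the metrics $d_v$. Moreover $m_v(F,s)\to0$ when $v\to\infty$ and $s\to0$.
\end{lem}

\begin{proof}
Outside a compact set, $F|E_v=F\iota_{v^-}$. So the first assertion follows from (5), by induction outwards in $T$. There is a finite subtree $T_0$ such that $F$ is constant on the flow lines in $\wh Y_v$ and in the cylinder of $v$ whenever $v\notin T_0$. If $v\notin T_0$ and $v'$ is a descendant of $v$, then shortness of the maps $G$ gives
\begin{equation}\label{down}
m_{v'}(F,s)\le m_v(F,Cs+C2^{-n(v)}).
\end{equation}
Note that the oscillation of $F$ on $A^v$ tends to $0$ as $v\to\infty$.

Fix $\eta>0$. Call $v$ \emph{settled} if there is $s>0$ with $m_{v'}(F,s)<\eta$ for $v'=v$ and for all its descendants. By $(*)$ and \eqref{down}, all but finitely many children of any vertex are settled, with a common $s$.

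We show that every infinite branch $v_0,v_1,\dots$ contains a settled vertex. By \eqref{down}, it suffices to find arbitrarily large $j$ with $m_j(F,2^{-n(v_j)/2})<\eta$. From some point on, the functions $F|S_l$ are within $\eta/4$ of the pullbacks $f_l$ of a single test function. If infinitely many $v_j$ are not straightened, use \eqref{plain}. Otherwise \eqref{straight} and the Lipschitz bounds for the maps $\psi_v$ give
$$m_j(f_j,s)\le m_l(f_l,Cs)+C2^{-n(v_l)}$$
for large $l$ and all $j>l$. Choose $l$ large, then $s$ small, and then $j$ large.

By K\"onig's lemma only finitely many vertices are unsettled, and one value of $s$ serves all the others. Each $F|A_v$ is uniformly continuous, so the lemma follows.
\end{proof}

\begin{lem}\label{cells}
The assertions of (4) and (5) about cells, and the assertion of (4) about arcs of length at most $R$, hold at level $k$.
\end{lem}

\begin{proof}
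The set $\wh\sigma$ is a connected union of boundedly many pieces. A piece $\wh\tau\subset\wh Y_v$ has $r_v$-image of diameter at most $4^{-n(v)}$. A cylinder over $\tau$ flows to the $\Gamma_v$-track of $\tau$, whose $r_{v^-}$-image has diameter at most $C\kappa_v+C2^{-n(v^-)}$. So Lemma \ref{pair} gives $\diam r(\wh\sigma)\le\eps$.

Let $F$ be tame, and consider a sequence of pieces going to infinity. If $v$ is constant, then the tracks are eventually trivial and we use (5). If $v\to\infty$, we use Lemma \ref{equi} for the pieces $\wh\tau$. For the tracks we use $(*)$ when $v^-$ is constant, and Lemma \ref{equi} when $v^-\to\infty$.

Now let $Q$ be a distant arc of length at most $R$ in a Magnus tree. Let $v_{a-1}$ be its first vertex, and let $x\in Q$ have first vertex $v_j$. Choose vertices $c_l\in Q\cap E_l$ for $a\le l\le j$. At most $K(R+1)$ vertices of $T$ are involved. Those outside a suitable finite set have $n(v)$ so large that their numbers $\kappa_v$ and $R4^{-n(v)}$ have total at most $2^{-\lambda}$. For the others, $\Gamma_v$ is trivial on $Q$, and the last assertion of (4) applies in $Y_v$. Thus $r\iota(Q\cap Y_{a-1})$ has diameter at most $\eps$, and it suffices to show that $r\iota(x)$ is within $\eps$ of $r(c_a)$.

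Summing the errors in \eqref{step}, we find that the orbit of $r_j\iota_j(x)$ satisfies $d_l(y_l,c_l)\le\eps$. If it reaches stage $a$, apply Lemma \ref{pair}. Suppose it is absorbed at stage $i>a$. Then $y_i$ is within $\eps$ of $\pi_Ac_i$. The same sum in the pseudometrics $\bar d_l$ shows that $c_a$ is within $\eps$ of $\pi_Ac_a$. These two projections are far out in $A$, and by \eqref{zlip} their distance is bounded in terms of $R$. So they are within $\eps$ for $d_\lambda$, and Lemma \ref{pair} applies again.
\end{proof}

It remains to study $r\iota$ and $F\iota$ along a Magnus tree $B$. Fix a vertex $x'\in B$ and put $Q=[o_B,x']$. Shift the numbering in $T$ so that the first vertex of $B$ has index $0$; its ancestors then have negative indices. Let $v_m$ be the first vertex of $x'$. For $1\le l\le m$ write $Q\cap E_l=[b_l,c_l]$ and $D_l=d(o_l,b_l)$. Put $b_0=c_0=o_B$ and $c_{m+1}=x'$. We call $[c_l,c_{l+1}]\subset Y_l$ the \emph{$l$-th link}. Observe that $c_{l-K}$ precedes $b_l$.

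\begin{lem}\label{align}
If $d(b_l,b_{l+1})>L_1$, then $D_j\le t_j$ for all $j>l$. For fixed $B$ we also have $D_j\le t_j$ for all $j$ exceeding a bound which depends only on $B$.
\end{lem}

\begin{proof}
Parametrize $Q$ by length and put $Q_l=Q\cap Y_l$. Let $q_0=b_0$. For $l\ge1$ let $q_l$ be the projection of $o_l$ to $[b_l,c_l]$. By (1), the root of $Q_l$ in $Y_l$ is within $L$ of $q_l$. Comparing it with the root of $E_{l+1}$ through the common subtree $[b_{l+1},c_{l+1}]$ gives $q_{l+1}\le\max(b_{l+1},q_l)+4L$. After at most $K$ iterations we obtain $q_l\le b_l+4KL$.

Suppose $d(b_l,b_{l+1})>L_1$. By (1), the root of the Magnus tree $Q_l\cup E_{l+1}$ lies on $Q_l$ before $b_{l+1}$. So $D_{l+1}\le2L$. If instead $d(b_l,b_{l+1})\le L_1$, then (1) gives $D_{l+1}\le\Phi(D_l)$ for $l\ge1$, and it bounds $D_1$ in terms of $B$ for $l=0$. Both assertions now follow from the choice of $t_j$.
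\end{proof}

Call $j$ \emph{aligned} if $d(b_l,b_{l+1})>L_1$ for some $l<j$. When $B$ is fixed and we are proving end-continuity, we also count all sufficiently large $j$ as aligned. Thus $D_j\le t_j$ for aligned $j$, and $|b_j|\le L_1j$ for all other $j$.

\begin{lem}\label{rays}
The remaining assertions of (4) and (5) hold at level $k$.
\end{lem}

\begin{proof}
By Lemma \ref{cells} it suffices to treat radial arcs $[x,x']$ between vertices, and we may replace $\iota(x)$ by any point over $x$. For (4) we must show that
\begin{equation}\label{goal}
d_\lambda(r\iota x,r\iota x')\le(1+\eps)d_\lambda(x,x')+\eps.
\end{equation}
For (5), let $F$ be tame. Take a sequence of radial arcs with $|x|\to\infty$, such that either $d_\lambda(x,x')\to0$ or $B$ is fixed. We must show that $F\iota(x)-F\iota(x')\to0$. The case of bounded $|x|$ is covered by Lemma \ref{cells} and continuity. After passing to a subsequence, every vertex of $T$ in the argument is constant or tends to infinity.

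Cut $[x,x']$ into a bounded number of pieces. Each piece either lies in a link or is an arc $[b_j,b_{j'}]$ with $j\ge1$ and $j'>j+2K$. In the second case we arrange that the indices from $j$ to $j'$ are all aligned or all unaligned, and that all or none of their vertices are $A$-vertices. Since $d_\lambda$ is additive along $Q$, we may treat one piece at a time. There are five cases.

\emph{The piece lies in the $0$-th link.} The trees $B$ and $B\cap Y_0$ have the same root, and $\lambda_0\ge\lambda$. So \eqref{goal} follows from (4) and Lemma \ref{pair}. For $F$, use (5) if $v_0$ is constant, and use (4) and Lemma \ref{equi} otherwise.

\emph{The piece lies in the $l$-th link, $l\ge1$.} Put $q=c_l$. The link and $E_l$ meet only in $q$, and their union is a Magnus tree. By (3), the point $z=r_l\iota_l(x)$ projects to $E_l$ within $L$ of $q$. If $q$ is not within $L$ of $A$ in $E_l$, then $z$ itself is within $L$ of $q$, and $r\iota$ varies by at most $\eps$ on the whole link.

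Otherwise take $\bar q\in A\cap E_l$ within $L$ of $q$, and put $h=\lambda+|\bar q|$, measured in $A$. Either $z$ is within $L$ of $q$, or $z\in A$ and $[\bar q,z]$ stays at distance at least $|\bar q|-2L$ from $o$. Cut the link at distance $h$ from $q$. On the first part, (2) gives $\lambda+|z|\preceq h$, so $r\iota$ varies by at most $\eps$. On the second part, give the link its own root, which is within $L$ of $q$, and the parameter $\lambda_l$. This metric exceeds that of $B$ by at most $\eps$, by \eqref{change} and because $d(o_B,q)\preceq h$. So (4) and Lemma \ref{pair} give \eqref{goal}.

For $F$, suppose first that $q\to\infty$. Then eventually $F\iota_l(x)=F(z)$. The above description of $z$, Lemma \ref{cells} and end-continuity on $A$ show that the oscillation on the whole link tends to $0$. If $q$ stays bounded, then so does $d(o_B,q)$, and we use (5) in $Y_l$.

\emph{The indices are unaligned.} We have $n(v_l)\ge\lambda+l$, $|b_j|\le L_1j$ and $j'\le K(|b_{j'}|+1)$. So \eqref{comp} gives
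\begin{equation}\label{clock}
\Delta(j,j')\le u(t_{\lambda+j'})-u(t_{\lambda+j})\le d_\lambda(b_j,b_{j'})+\omega(\lambda+j).
\end{equation}
Since $d(b_{l-1},b_l)\le L_1$, the point $g_l(b_l)$ is within $C4^{-n(v_{l-1})}$ of $b_{l-1}$. Let $(y_l)$ be the orbit of $b_{j'}$, absorbed at stage $i$. By \eqref{step},
\begin{equation}\label{drift}
d_l(y_l,b_l)\le(1+\eps)(\kappa_{l+1}+\dots+\kappa_{j'})+\eps\qquad(l\ge\max(i,j)).
\end{equation}
If the vertices are not $A$-vertices, the sum for $l=j$ is $\Delta(j,j')$. Then Lemma \ref{pair} gives \eqref{goal}.

Suppose they are $A$-vertices, so that this sum is $\mu\Delta(j,j')$. Let $b_j$ be absorbed at stage $i'$, and let $\Delta'$ be the value of $\Delta$ between $i$ and $i'$. We claim that
$$(\mu-1)\Delta'\le(1+\eps)\mu\Delta(j,j')+\eps.$$
If $i\le j$, this follows from \eqref{drift} and Lemma \ref{pair}. If $i>j$, put $\theta_l=d_l(b_l,\pi_Ab_l)$. Then $\theta_i\le(1+\eps)\mu\Delta(i,j')+\eps$ by \eqref{drift}. Also $\theta_j\le(1+\eps)(\theta_i+\Delta(j,i))+\eps$ by \eqref{change} and \eqref{step}. Apply \eqref{absorb} to $b_j$ and add $(\mu-1)\Delta(j,i)$ to obtain the claim.

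The projections of $(y_l)$ form a trail. By \eqref{zlip}, so do $\pi_Ab_{j'},\dots,\pi_Ab_j$ followed by the projections of the orbit of $b_j$. Since $\mu/(\mu-1)\le1+\eps$, Lemma \ref{trail} and \eqref{clock} give \eqref{goal}.

For $F$, we have $j\to\infty$, so this case does not arise when $B$ is fixed. Hence $\Delta(j,j')\to0$ by \eqref{clock}. The argument for \eqref{drift}, in the pseudometrics $\bar d_l$, shows that the image of $b_{j'}$ in $S_j$ is within $C\mu\Delta(j,j')+C2^{-n(v_j)}$ of $b_j$. Now use Lemma \ref{equi}.

\emph{The indices are aligned, and the vertices are $A$-vertices.} Here $d_l(b_l,o_l)\le4^{-n(v_l)}$ for $l=j,j'$. By Lemma \ref{pair} we may replace $r(b_l)$ by $o_l$. Measure $|o_j|$ in $A$ and $|b_j|$ in $B$. We have $D_l\le t_l$, $j\preceq|o_j|$ and $j'\preceq|b_{j'}|$. With Lemma \ref{roots}, these give $|b_j|\preceq|o_j|$ and $d(o_j,o_{j'})\preceq|b_{j'}|$. So \eqref{comp} proves \eqref{goal}.

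For $F$, the bound $D_j\le t_j$ forces $v_j\to\infty$. Both $o_j$ and $o_{j'}$ lie in $A^{v_j}$, so Lemma \ref{equi} applies.

\emph{The indices are aligned, and the vertices are not $A$-vertices.} The arc $[b_j,c_j]$ lies in boundedly many links. So it is enough to show that $c_j$ and $b_{j'}$ have nearly equal images.

The slide $s_l$ takes a point of $[b_l,c_l]$ into $[b_l,c_l]\cup[o_l,b_l]$. The second arc has $d_l'$-length at most $4^{-n(v_{l-1})}$. By (3), $g_l$ takes $[b_l,c_l]$ to within $L$ of $[b_{l-1},c_{l-1}]$. Hence \eqref{step} shows that the orbit of $b_{j'}$ is within $C2^{-n(v_l)}$ of $[b_l,c_l]$ at each stage $l\ge j$. For $l=j+K$ this interval lies in $[c_j,c_{j+K}]$. That arc consists of $K$ links, and by the second case $r\iota$ varies by at most $\eps$ on each. Lemma \ref{pair} gives \eqref{goal}.

For $F$, we again have $v_j\to\infty$ and $c_j\to\infty$. The oscillation on these $K$ links tends to $0$ by the second case, and Lemma \ref{equi} finishes the argument.
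\end{proof}

Lemmas \ref{roots}, \ref{proj}, \ref{cells} and \ref{rays} establish (1)--(5) at level $k$, with $e(\lambda)$ a decreasing bound for the finitely many quantities $\eps$. Proposition \ref{key} is proved. Theorem \ref{main} now follows from Corollary \ref{cor} when $G$ is torsion-free, and from Proposition \ref{known}(2) when $G$ has torsion.

\end{document}
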